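\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{paralist}
\numberwithin{equation}{section}

\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{I}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\weak}{\rightsquigarrow}
\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\E}{\operatorname{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the central limit theorem for the empirical copula of block maxima}
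\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
B\"ucher and Segers showed that the empirical copula process built from the block maxima of a stationary multivariate time series has the same Gaussian limit as under independent sampling from the limiting copula.
Their proof passes through several auxiliary processes and relies on a coupling lemma, a bracketing central limit theorem and a form of the functional delta method.
We give a direct proof that needs none of these.
It consists of a recursion for a characteristic function, a maximal inequality over a finite partition, and the two inequalities that define a sample quantile.
From empirical process theory, only the basic criterion for weak convergence is used.
The argument also weakens the hypotheses: absolute regularity is not needed, and a single condition on the strong mixing coefficients is enough.
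\end{abstract}

\section{Introduction}

In the block maxima method, which goes back to \citet{Gum58}, a time series is cut into stretches of equal length and only the largest value of each stretch is kept. For a multivariate series this is done variable by variable. The dependence between the extremes is then described by the copula of the vector of maxima. If the series is strongly mixing and this copula converges as the blocks grow, its limit is an extreme value copula \citep{Hsi89}.

The natural estimator of the limit is the empirical copula of the observed maxima. These maxima are serially dependent, they may be tied, and their law changes with the block size. \citet[Theorem~3.5]{BS14} proved that the empirical copula process nevertheless has the weak limit known from independent sampling.

Their proof has four parts. For the finite-dimensional distributions, every block is shortened, the shortened blocks are exchanged for independent ones, and the missing pieces are then restored. Tightness comes from a second independent approximation, supplied by the coupling lemma of \citet{Ber79}, and from the bracketing central limit theorem in \citet[Theorem~2.11.9]{VW96}. A separate lemma deals with ties. Finally, the copula map is differentiated along a moving base point, using the extended continuous mapping theorem and the lemma of \citet{Ver72}; see also \citet{BV13}. The extension to overlapping blocks by \citet{ZVB21} rests on blocking, coupling and bracketing too. We know of no simpler proof of the theorem in the literature.

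In the present paper, the maxima are never approximated by independent ones. We look instead at how well a block maximum can be predicted from the past. Given everything up to the preceding block, its distribution function changes by $o(1)$. Given everything up to the block before that, it changes by an amount of the order of a mixing coefficient. The two facts together give the finite-dimensional limits, and the second one alone gives tightness. The passage to ranks, ties included, then follows from the definition of a quantile. Since there is no coupling, the assumption of absolute regularity drops out.

The individual devices have precedents, although we prove what we need of them. Lemma~\ref{lem:predict} combines the usual removal of a short piece of a block with the monotonicity of hitting time probabilities, familiar from ergodic theory \citep{HLV05}. Adding one summand at a time is the principle of Lindeberg's method; see \citet{Neu13} for dependent arrays. The exponential bound in Lemma~\ref{lem:max} is of the type used by \citet{Fre73}. Random signs and dyadic decompositions are tools of \citet{Rio17}, whose Chapter~7 treats the empirical process of a fixed strongly mixing sequence. The separation of interior and boundary points in the last step follows \citet[Proposition~3.1]{Seg12}, and the control of ties by a modulus of continuity is already in \citet{BS14}.

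Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:main} states the results. Two cases not covered by the original assumptions are given in Section~\ref{sec:examples}, and Section~\ref{sec:conclusion} compares the two proofs. Appendix~\ref{sec:proofs} contains the complete argument.

\section{Preliminaries, notations, and assumptions}
\label{sec:prelim}

Throughout, $\bm X_t = (X_{t,1},\dots,X_{t,d})$, $t\in\ZZ$, is a strictly stationary time series with continuous univariate margins. From $n$ observations we form $k=\floor{n/m}$ blocks of length $m=m_n$. Put
\[
  M_{i,j} = \max\{X_{t,j} : (i-1)m < t \le im\}, \qquad U_{i,j} = F_{m,j}(M_{i,j}),
\]
where $F_{m,j}$ is the distribution function of $M_{1,j}$, which is continuous. The vectors $\bm U_i = (U_{i,1},\dots,U_{i,d})$ have uniform margins, so their common distribution function $C_m$ is a copula. Like every copula, it is nondecreasing and Lipschitz with constant $1$ in each variable.

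\begin{condition}
\label{cond:limit}
As $m\to\infty$, the copulas $C_m$ converge pointwise to a copula $C_\infty$.
\end{condition}

Let $\hat F_j$ be the empirical distribution function of $M_{1,j},\dots,M_{k,j}$. For a distribution function $H$, let $H^\leftarrow(p)=\inf\{x : H(x)\ge p\}$ if $0<p\le 1$, and $H^\leftarrow(0)=\sup\{x : H(x)=0\}$. With $\1(\cdot)$ the indicator function, define, for $\bm u\in[0,1]^d$,
\begin{align*}
  \hat C_{n,m}^\circ(\bm u) &= \frac1k\sum_{i=1}^k \1(\bm U_i\le \bm u),\\
  \hat C_{n,m}(\bm u) &= \frac1k\sum_{i=1}^k \1\bigl(\hat F_j(M_{i,j})\le u_j \text{ for all } j\bigr),\\
  \hat C_{n,m}^{\alt}(\bm u) &= \frac1k\sum_{i=1}^k \1\bigl(M_{i,j}\le \hat F_j^\leftarrow(u_j) \text{ for all } j\bigr).
\end{align*}
The first function requires knowledge of the margins. The other two are the usual versions of the empirical copula.

Let $\Fc_s^t$ be the $\sigma$-field generated by the observations from time $s$ to time $t$. The strong mixing coefficients are
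\[
  \alpha(\ell)=\sup\bigl\{|\Pr(A\cap B)-\Pr(A)\Pr(B)| : A\in\Fc_{-\infty}^0,\ B\in\Fc_\ell^\infty\bigr\}.
\]

\begin{condition}
\label{cond:mix}
As $n\to\infty$,
\begin{compactenum}[(i)]
\item $m\to\infty$ and $m=o(n)$;
\item $\sqrt k\,(\log k)^d\,\alpha(m)\to0$.
\end{compactenum}
\end{condition}

In place of (ii), \citet[Condition~2.2]{BS14} ask for integers $\ell=\ell_n\to\infty$ with $\ell=o(m)$ such that
\begin{equation}
\label{eq:old}
  k\,\alpha(\ell)\to0,\qquad (m/\ell)\,\alpha(\ell)\to0,\qquad \sqrt k\,\beta(m)\to0,
\end{equation}
where $\beta$ is the coefficient of absolute regularity. As $\alpha$ is nonincreasing, the first relation in \eqref{eq:old} gives $\alpha(m)=o(1/k)$. \emph{Their condition therefore implies Condition~\ref{cond:mix}.} All our other assumptions are the same as theirs.

We write $\|\cdot\|$ for the maximum norm on $\RR^d$, $\bm e_j$ for the $j$th unit vector, and $\bm u^{(j)}$ for the vector obtained from $\bm u$ by setting all coordinates but the $j$th equal to $1$. The arrow $\weak$ denotes weak convergence in $\ell^\infty([0,1]^d)$, whose norm is $\|\cdot\|_\infty$. The symbols $o_p$ and $O_p$ refer to outer probability where necessary.

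\section{Main results}
\label{sec:main}

The goal is Theorem~\ref{thm:main}, which gives the common limit of
\[
  \Cb_{n,m}=\sqrt k(\hat C_{n,m}-C_m) \qquad\text{and}\qquad \Cb_{n,m}^{\alt}=\sqrt k(\hat C_{n,m}^{\alt}-C_m).
\]
Each statement in this section has the same number as its counterpart in \citet{BS14}.

\subsection{Block maxima empirical process}
\label{subsec:emp}

We begin with known margins and put $\Cb_{n,m}^\circ=\sqrt k(\hat C_{n,m}^\circ-C_m)$.

\begin{theorem}[Known margins]
\label{thm:emp}
Under Conditions~\ref{cond:limit} and~\ref{cond:mix}, we have $\Cb_{n,m}^\circ\weak\Cb^\circ$, where $\Cb^\circ$ is a centered Gaussian process with continuous paths and
\[
  \E[\Cb^\circ(\bm u)\,\Cb^\circ(\bm v)]=C_\infty(\bm u\wedge\bm v)-C_\infty(\bm u)\,C_\infty(\bm v).
\]
\end{theorem}

Adjacent blocks are not separated by any gap, so mixing does not apply to them directly. But stationarity alone shows that dropping $\ell$ observations from the start of a block changes the distribution function of its maximum by at most $\ell/m$. This is the only property of maxima that the proof in Appendix~\ref{subsec:proofs:emp} uses.

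\subsection{Block maxima empirical copula process}
\label{subsec:cop}

The two empirical copulas are equivalent without any smoothness assumption.

\begin{proposition}
\label{prop:alt}
Under Conditions~\ref{cond:limit} and~\ref{cond:mix}, $\|\Cb_{n,m}-\Cb_{n,m}^{\alt}\|_\infty=o_p(1)$.
\end{proposition}

To identify their limit, we need the condition of \citet{Seg12} on $C_\infty$.

\begin{condition}
\label{cond:smooth}
For each $j$, the derivative $\dot C_{\infty,j}=\partial C_\infty/\partial u_j$ exists and is continuous on the set of $\bm u\in[0,1]^d$ with $0<u_j<1$.
\end{condition}

Set $\dot C_{\infty,j}(\bm u)=0$ if $u_j\in\{0,1\}$. The copulas $C_m$ need not be differentiable; for $u_j<1$ we put
\[
  \dot C_{m,j}(\bm u)=\limsup_{x\downarrow0}x^{-1}\{C_m(\bm u+x\bm e_j)-C_m(\bm u)\}.
\]

\begin{condition}
\label{cond:ab}
At least one of the following holds.
\begin{compactenum}[(a)]
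\item The functions $\Delta_n=\sqrt k(C_m-C_\infty)$ form a relatively compact set in the space of continuous functions on $[0,1]^d$ with the supremum norm.
\item For each $j$ and each $\delta\in(0,1/2)$, we have $\dot C_{m,j}\to\dot C_{\infty,j}$ as $n\to\infty$, uniformly on $\{\bm u\in[0,1]^d:\delta\le u_j\le1-\delta\}$.
\end{compactenum}
\end{condition}

\begin{theorem}[Unknown margins]
\label{thm:main}
Under Conditions~\ref{cond:limit}, \ref{cond:mix}, \ref{cond:smooth} and~\ref{cond:ab},
\[
  \Cb_{n,m}=\Cb_{n,m}^{\alt}+o_p(1)\weak\Cb,
  \qquad\text{where}\quad
  \Cb(\bm u)=\Cb^\circ(\bm u)-\sum_{j=1}^d\dot C_{\infty,j}(\bm u)\,\Cb^\circ(\bm u^{(j)}).
\]
\end{theorem}

\begin{corollary}[Centering at $C_\infty$]
\label{cor:bias}
Assume Conditions~\ref{cond:limit}, \ref{cond:mix} and~\ref{cond:smooth}. If $\sqrt k(C_m-C_\infty)\to\Gamma$ uniformly, then $\sqrt k(\hat C_{n,m}-C_\infty)\weak\Cb+\Gamma$, and likewise for $\hat C_{n,m}^{\alt}$.
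\end{corollary}

These three results are proved in Appendix~\ref{subsec:proofs:cop}.

\section{Examples}
\label{sec:examples}

The following examples compare Condition~\ref{cond:mix} with \eqref{eq:old}. They play no role in the proofs.

\subsection{Polynomial mixing rates}

Suppose that $\alpha(\ell)\asymp\ell^{-a}$ and $m\asymp n^\gamma$, with $a>0$ and $0<\gamma<1$. The first relation in \eqref{eq:old} forces $k\,\alpha(m)\to0$, that is, $\gamma>1/(1+a)$. Condition~\ref{cond:mix} holds as soon as $\gamma>1/(1+2a)$, and so admits shorter blocks.

\subsection{A series that is not absolutely regular}

Some stationary Gaussian sequences are strongly mixing but not absolutely regular \citep{IR78}. Take one as the first component of the series, and let the other components be i.i.d.\ normal sequences, all $d$ components being independent. Then every $C_m$ is the independence copula, so Conditions~\ref{cond:limit}, \ref{cond:smooth} and~\ref{cond:ab} hold. Condition~\ref{cond:mix} holds if $k\to\infty$ slowly enough. In contrast, \eqref{eq:old} fails for every choice of $m$, since $\beta(m)$ is bounded away from zero.

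\section{Conclusion and discussion}
\label{sec:conclusion}

The theorem of \citet{BS14} has been obtained at full strength, under a weaker mixing condition, by working with the original process throughout. The savings are as follows.
\begin{itemize}
\item[--] The small-block lemma, the variance bound for the shortened process and the passage to independent blocks and back are replaced by Lemma~\ref{lem:predict} and the recursion \eqref{eq:recursion}.
\item[--] Berbee's lemma and the bracketing central limit theorem are replaced by Lemma~\ref{lem:max} and a sum over dyadic scales.
\item[--] The lemma on ties, Vervaat's lemma and the extended continuous mapping theorem are replaced by the quantile inequalities \eqref{eq:quantile}. The two cases of Condition~\ref{cond:ab} are read off from the two sides of the single identity \eqref{eq:ftc}.
\end{itemize}
The factor $(\log k)^d$ in Condition~\ref{cond:mix} counts the dyadic scales and is needed only in the proof of tightness. We do not know whether it can be removed.

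\appendix

\section{Proofs for Section~\ref{sec:main}}
\label{sec:proofs}

After discarding a null set, all $U_{i,j}$ lie in $(0,1)$. Let
\[
  \omega_n(\delta)=\sup\bigl\{|\Cb_{n,m}^\circ(\bm u)-\Cb_{n,m}^\circ(\bm v)|:\bm u,\bm v\in[0,1]^d,\ \|\bm u-\bm v\|<\delta\bigr\}.
\]
We use the standard criterion for weak convergence \citep[Theorems~1.5.4 and~1.5.7, Addendum~1.5.8]{VW96}: if the finite-dimensional distributions of $\Cb_{n,m}^\circ$ converge and
\begin{equation}
\label{eq:equi}
  \lim_{\delta\downarrow0}\limsup_{n\to\infty}\Pr\{\omega_n(\delta)>\eps\}=0\qquad(\eps>0),
\end{equation}
then $\Cb_{n,m}^\circ$ converges weakly to a process that has continuous paths and the limiting finite-dimensional distributions.

\subsection{Proofs for Subsection~\ref{subsec:emp}}
\label{subsec:proofs:emp}

Write $\Pr_i$ and $\E_i$ for probability and expectation conditional on $\Fc_{-\infty}^{im}$, the history up to the end of block $i$. If $B\in\Fc_{im+\ell}^\infty$, then, with $A=\{\Pr_i(B)>\Pr(B)\}$,
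\begin{equation}
\label{eq:alpha}
  \E|\Pr_i(B)-\Pr(B)|=2\{\Pr(A\cap B)-\Pr(A)\Pr(B)\}\le2\alpha(\ell).
\end{equation}

\begin{lemma}
\label{lem:predict}
For all $i$, all $\bm u\in[0,1]^d$ and all integers $1\le\ell<m$,
\[
  \E|\Pr_{i-1}(\bm U_i\le\bm u)-C_m(\bm u)|\le2\ell/m+2\alpha(\ell).
\]
\end{lemma}

\begin{proof}
We may take $i=1$. Say that there is an exceedance at time $t$ if $F_{m,j}(X_{t,j})>u_j$ for some $j$. Then $A=\{\bm U_1\le\bm u\}$ is the event of no exceedance at times $1,\dots,m$. Let $B\supset A$ be the event of no exceedance at times $\ell+1,\dots,m$.

Let $\pi_t$ be the probability that the last exceedance in $\{1,\dots,m\}$ occurs at time $t$. By stationarity, this is the probability of an exceedance at time $0$ and none at times $1,\dots,m-t$. Hence $\pi_1\le\dots\le\pi_m$. These numbers sum to at most $1$, so
\[
  \Pr(B\setminus A)=\pi_1+\dots+\pi_\ell\le\ell/m.
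\]
Replacing $A$ by $B$ thus changes $\E|\Pr_0(A)-\Pr(A)|$ by at most $2\ell/m$, and \eqref{eq:alpha} applies to $B$.
\end{proof}

Let $\mu$ be the law of $\bm U_1$, and for Borel sets $A$ put
\[
  \nu(A)=\frac1{\sqrt k}\sum_{i=1}^k\{\1(\bm U_i\in A)-\mu(A)\}.
\]

\begin{lemma}
\label{lem:max}
Let $\delta\ge1/k$ and let $\Pc$ be a partition of $(0,1]^d$ into $N$ Borel sets of $\mu$-measure at most $\delta$. Then
\[
  \E\max_{A\in\Pc}|\nu(A)|\le\sqrt\delta\,\{1+2\log(2N)\}+8\sqrt k\,\alpha(m).
\]
\end{lemma}

\begin{proof}
Put $p_i(A)=\Pr_{i-2}(\bm U_i\in A)$ and $R_i=\max_{A\in\Pc}|p_i(A)-\mu(A)|$. For signs $\bm\eps\in\{-1,1\}^{\Pc}$, let
\[
  S(\bm\eps)=\sum_{A\in\Pc}\eps_A\{p_i(A)-\mu(A)\}=2\{p_i(B)-\mu(B)\},
\]
where $B$ is the union of the cells with sign $+1$. By \eqref{eq:alpha}, $\E|S(\bm\eps)|\le4\alpha(m)$. The average of $\eps_AS(\bm\eps)$ over all $\bm\eps$ is $p_i(A)-\mu(A)$. So $R_i$ is at most the average of $|S(\bm\eps)|$, and
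\begin{equation}
\label{eq:R}
  \E R_i\le4\alpha(m).
\end{equation}

Let $\lambda=(k\delta)^{-1/2}\le1$, $\theta=\pm\lambda$ and $A\in\Pc$. Since $e^\theta-1\le\theta+\theta^2$,
\[
  \E_{i-2}\,e^{\theta\1(\bm U_i\in A)}
  =1+(e^\theta-1)p_i(A)
  \le e^{(\theta+\theta^2)p_i(A)}
  \le e^{\theta\mu(A)+\lambda^2\delta+2\lambda R_i}.
\]
Let $J$ consist of either the odd or the even numbers in $\{1,\dots,k\}$, and put
\[
  W_{A,\theta}=\sum_{i\in J}\bigl[\theta\{\1(\bm U_i\in A)-\mu(A)\}-\lambda^2\delta-2\lambda R_i\bigr].
\]
Both $R_i$ and the summands with index less than $i$ are determined by the history up to the end of block $i-2$. Successive conditioning therefore gives $\E e^{W_{A,\theta}}\le1$, and by Jensen's inequality,
\[
  \E\max_{A,\theta}W_{A,\theta}\le\log\sum_{A,\theta}\E e^{W_{A,\theta}}\le\log(2N).
\]
Adding the bounds for the two sets $J$ and using \eqref{eq:R}, we get
\[
  \lambda\sqrt k\,\E\max_{A\in\Pc}|\nu(A)|\le2\log(2N)+k\lambda^2\delta+8k\lambda\,\alpha(m).
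\]
Divide by $\lambda\sqrt k=\delta^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emp}]
\emph{Finite-dimensional distributions.}
Fix points $\bm u_1,\dots,\bm u_b$ and real numbers $c_1,\dots,c_b$, and let
\[
  Y_i=\sum_{a=1}^bc_a\{\1(\bm U_i\le\bm u_a)-C_m(\bm u_a)\}.
\]
These variables are centered and uniformly bounded. By Condition~\ref{cond:limit}, $\E Y_i^2$ tends to the variance $\sigma^2$ of $\sum_ac_a\Cb^\circ(\bm u_a)$. Up to additive constants, $Y_i$ and $Y_i^2$ are linear combinations, with bounded coefficients, of the indicators $\1(\bm U_i\le\bm u_a\wedge\bm u_{a'})$. Condition~\ref{cond:mix} and monotonicity imply that $\alpha(\ell)\to0$ as $\ell\to\infty$. So Lemma~\ref{lem:predict} with $\ell=\floor{\sqrt m}$ gives the first two of the following relations, and \eqref{eq:alpha} with $\ell=m$ gives the third:
\[
  \E|\E_{i-1}Y_i|=o(1),\qquad
  \E|\E_{i-1}Y_i^2-\sigma^2|=o(1),\qquad
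  \E|\E_{i-2}Y_i|=o(k^{-1/2}).
\]
Here and below, the error terms are uniform in $i$.

Put $Z_i=\exp\{\mathrm i\,(Y_1+\dots+Y_i)/\sqrt k\}$, where $\mathrm i^2=-1$, and $Z_{-1}=Z_0=1$. As $|Z_{i-1}-Z_{i-2}|=O(k^{-1/2})$,
\[
  \E[Z_{i-1}Y_i]=\E[(Z_{i-1}-Z_{i-2})\E_{i-1}Y_i]+\E[Z_{i-2}\E_{i-2}Y_i]=o(k^{-1/2}).
\]
Taylor's formula now yields
\begin{align}
  \E Z_i&=\E\Bigl[Z_{i-1}\Bigl(1+\frac{\mathrm i\,Y_i}{\sqrt k}-\frac{Y_i^2}{2k}\Bigr)\Bigr]+O(k^{-3/2})\notag\\
  &=\Bigl(1-\frac{\sigma^2}{2k}\Bigr)\E Z_{i-1}+o(1/k).
  \label{eq:recursion}
\end{align}
After $k$ steps, $\E Z_k=\{1-\sigma^2/(2k)\}^k+o(1)\to e^{-\sigma^2/2}$. This is the required convergence, because $\E Z_k$ is the characteristic function of $(\Cb_{n,m}^\circ(\bm u_a))_{a=1}^b$ at $(c_a)_{a=1}^b$.

\smallskip
\emph{Equicontinuity.}
A dyadic interval of level $q$ is an interval $((a-1)2^{-q},a2^{-q}]$ with $a\in\{1,\dots,2^q\}$. Let $L=\floor{\log_2k}$. For $\bm r\in\{0,\dots,L\}^d$, let $\Pc_{\bm r}$ be the partition of $(0,1]^d$ into products of dyadic intervals of levels $r_1,\dots,r_d$, and put $V_{\bm r}=\max_{A\in\Pc_{\bm r}}|\nu(A)|$. If $\|\bm r\|=q$, there are at most $2^{dq}$ cells. Each has measure at most $2^{-q}$, since $\mu$ has uniform margins. As $2^{-q}\ge1/k$, Lemma~\ref{lem:max} gives
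\begin{equation}
\label{eq:V}
  \E V_{\bm r}\le(3+2dq)\,2^{-q/2}+8\sqrt k\,\alpha(m).
\end{equation}

Let $s\in\{1,\dots,L\}$ and $\|\bm u-\bm v\|<2^{-s}$. Changing one coordinate at a time, write $\Cb_{n,m}^\circ(\bm u)-\Cb_{n,m}^\circ(\bm v)$ as a sum of $d$ terms $\pm\nu(B)$. Each $B$ is a product of intervals of the form $(x,y]$, one of which is shorter than $2^{-s}$.

In each side of $B$, take the maximal dyadic subintervals of level at most $L$. They are disjoint. There are at most two of each level, for among three, the parent of the middle one would also lie in the side. What remains of the side is covered by two dyadic intervals of level $L$. Taking products, we see that $B$ is a disjoint union of
\begin{compactitem}
\item at most $2^d$ cells from each $\Pc_{\bm r}$ with $s\le\|\bm r\|\le L$, and
\item a set $B'$ covered by $2d$ cells $A$, two from each of $\Pc_{L\bm e_1},\dots,\Pc_{L\bm e_d}$.
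\end{compactitem}
The latter cells have measure $2^{-L}\le2/k$. Bounding the empirical measure and the $\mu$-measure of $B'$ by their sums over these cells gives
\[
  |\nu(B')|\le\sum_A\{|\nu(A)|+\sqrt k\,\mu(A)\}\le2\sum_{j=1}^dV_{L\bm e_j}+\frac{4d}{\sqrt k}.
\]
Consequently,
\[
  \omega_n(2^{-s})\le d\,(2^d+2)\sum_{s\le\|\bm r\|\le L}V_{\bm r}+\frac{4d^2}{\sqrt k}.
\]
By \eqref{eq:V}, the expectation of the sum over $\bm r$ is at most
\[
  \sum_{q\ge s}(q+1)^d(3+2dq)\,2^{-q/2}+8(L+1)^d\sqrt k\,\alpha(m).
\]
The second term vanishes as $n\to\infty$ by Condition~\ref{cond:mix}. The first is the tail of a convergent series and vanishes as $s\to\infty$. Markov's inequality gives \eqref{eq:equi}.
\end{proof}

\subsection{Proofs for Subsection~\ref{subsec:cop}}
\label{subsec:proofs:cop}

In this subsection, all $o_p$ and $O_p$ terms are uniform in $\bm u$.

\begin{lemma}
\label{lem:rank}
Assume Conditions~\ref{cond:limit} and~\ref{cond:mix}, and let $\Db_n$ be either $\Cb_{n,m}$ or $\Cb_{n,m}^{\alt}$. There are random points $\bm v=\bm v_n(\bm u)\in[0,1]^d$ such that
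\begin{align}
  h_j:=\sqrt k(v_j-u_j)&=-\Cb_{n,m}^\circ(\bm u^{(j)})+o_p(1)\qquad(j=1,\dots,d),\label{eq:h}\\
  \Db_n(\bm u)&=\Cb_{n,m}^\circ(\bm u)+\sqrt k\{C_m(\bm v)-C_m(\bm u)\}+o_p(1).\label{eq:D}
\end{align}
\end{lemma}

\begin{proof}
Almost surely, $M_{i,j}=F_{m,j}^\leftarrow(U_{i,j})$ for all $i$ and $j$. The samples $(M_{i,j})_i$ and $(U_{i,j})_i$ are then ordered in the same way, ties included, and both empirical copulas can be computed from the $\bm U_i$. Let $G_j$ be the empirical distribution function of $U_{1,j},\dots,U_{k,j}$. Writing $f(\bm v-)$ for the limit from below in all coordinates, we have
\begin{align*}
  \hat C_{n,m}^{\alt}(\bm u)&=\hat C_{n,m}^\circ(\bm v)&&\text{for }v_j=G_j^\leftarrow(u_j),\\
  \hat C_{n,m}(\bm u)&=\hat C_{n,m}^\circ(\bm v-)&&\text{for }v_j=\sup\{x\in[0,1]:G_j(x)\le u_j\}.
\end{align*}
The second line holds because, for $0<x<1$, we have $G_j(x)\le u_j$ if and only if $x<v_j$. In both cases $v_j\in(0,1]$ is a sample quantile: $G_j(v_j-)\le u_j\le G_j(v_j)$. Subtracting $v_j$ and multiplying by $\sqrt k$, we obtain
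\begin{equation}
\label{eq:quantile}
  \Cb_{n,m}^\circ(\bm v^{(j)}-)\le-h_j\le\Cb_{n,m}^\circ(\bm v^{(j)}).
\end{equation}
Thus $|h_j|\le\|\Cb_{n,m}^\circ\|_\infty=O_p(1)$ by Theorem~\ref{thm:emp}, and $\|\bm v-\bm u\|=o_p(1)$. By \eqref{eq:equi}, both bounds in \eqref{eq:quantile} equal $\Cb_{n,m}^\circ(\bm u^{(j)})+o_p(1)$, which proves \eqref{eq:h}.

Since $C_m$ is continuous, $\Db_n(\bm u)-\sqrt k\{C_m(\bm v)-C_m(\bm u)\}$ is equal to $\Cb_{n,m}^\circ(\bm v)$ or to $\Cb_{n,m}^\circ(\bm v-)$. By \eqref{eq:equi} again, both are $\Cb_{n,m}^\circ(\bm u)+o_p(1)$. This proves \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alt}]
By \eqref{eq:h}, the two choices of $\bm v$ differ by $o_p(k^{-1/2})$. Apply \eqref{eq:D} and the Lipschitz property of $C_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Db_n$, $\bm v$ and $h_j=O_p(1)$ from Lemma~\ref{lem:rank}. Move from $\bm w_0=\bm u$ to $\bm w_d=\bm v$ through the points $\bm w_j=(v_1,\dots,v_j,u_{j+1},\dots,u_d)$, and put
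\[
  \rho_j(\bm u)=\sqrt k\{C_m(\bm w_j)-C_m(\bm w_{j-1})\}-h_j\,\dot C_{\infty,j}(\bm u).
\]
We claim that $\|\rho_j\|_\infty=o_p(1)$. Fix $\delta\in(0,1/2)$.

First let $u_j\in[\delta,1-\delta]$. With probability tending to one, for all such $\bm u$ the segment from $\bm w_{j-1}$ to $\bm w_j$ lies in the compact set $\{\bm x\in[0,1]^d:\delta/2\le x_j\le1-\delta/2\}$, on which $\dot C_{\infty,j}$ is uniformly continuous. Only the $j$th coordinate varies along this segment. A Lipschitz function of one variable is the integral of its derivative, which exists almost everywhere. So for both $C=C_\infty$ and $C=C_m$,
\begin{equation}
\label{eq:ftc}
  \sqrt k\{C(\bm w_j)-C(\bm w_{j-1})\}=h_j\int_0^1\dot C_j\bigl((1-t)\bm w_{j-1}+t\bm w_j\bigr)\,\mathrm dt.
\end{equation}
For $C=C_\infty$, this is $h_j\dot C_{\infty,j}(\bm u)+o_p(1)$. Now replace $C_\infty$ by $C_m$. Under Condition~\ref{cond:ab}(a), the left-hand side changes by $\Delta_n(\bm w_j)-\Delta_n(\bm w_{j-1})$, which is $o_p(1)$ because a relatively compact family is uniformly equicontinuous. Under Condition~\ref{cond:ab}(b), the right-hand side changes by $o_p(1)$. In either case, $\rho_j(\bm u)=o_p(1)$.

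Next let $u_j\notin[\delta,1-\delta]$. As $\rho_j(\bm u)$ is a difference of two numbers between $0$ and $h_j$, and as $\Cb_{n,m}^\circ(\bm u^{(j)})$ vanishes when $u_j\in\{0,1\}$, relation \eqref{eq:h} gives
\[
  |\rho_j(\bm u)|\le|h_j|\le\omega_n(\delta)+o_p(1).
\]
Hence $\|\rho_j\|_\infty\le\omega_n(\delta)+o_p(1)$ for every $\delta$, and the claim follows from \eqref{eq:equi}.

Summing over $j$ and using \eqref{eq:h} and \eqref{eq:D}, we arrive at
\[
  \Db_n(\bm u)=\Cb_{n,m}^\circ(\bm u)-\sum_{j=1}^d\dot C_{\infty,j}(\bm u)\,\Cb_{n,m}^\circ(\bm u^{(j)})+o_p(1)
\]
for both choices of $\Db_n$. Since $0\le\dot C_{\infty,j}\le1$, the main term is the image of $\Cb_{n,m}^\circ$ under a fixed bounded linear operator on $\ell^\infty([0,1]^d)$. By Theorem~\ref{thm:emp}, it converges weakly to $\Cb$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bias}]
The convergent sequence $\Delta_n$ satisfies Condition~\ref{cond:ab}(a). Add it to the processes in Theorem~\ref{thm:main}.
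\end{proof}

\small
\begin{thebibliography}{99}
\bibitem[Freedman(1973)]{Fre73}
Freedman, D. (1973).
Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product.
\emph{Ann. Probab.} 1, 910--925.
\end{thebibliography}

\end{document}
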